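# An inverse seesaw model at any loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every positive integer $L$ we construct a renormalizable extension of the Standard Model (SM) in which the lepton-number-violating matrix $\mu$ of the inverse seesaw first arises at exactly $L$ loops. Earlier realizations reach three loops. All new fields are gauge singlets, and the Lagrangian is the most general one allowed by a spontaneously broken $U(1)_X$ and an exact $Z_2$, which stabilizes dark matter. We prove that no diagram with fewer than $L$ loops exists, and that the $L$-loop term is finite and generically of rank two. Three loops take no more fields than a recent two-loop model, and one further scalar gives four, five, six, seven or nine loops. In general $(1+o(1))\log_3L$ fields suffice. We prove that this number is also necessary if all lower-order diagrams are to be absent. In the four-loop model, TeV masses and dark-sector couplings between $0.4$ and $1.2$ give $\mu=1$ keV, with a thermal dark matter candidate and $\mu\to e\gamma$ below its present limit.

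## I. Introduction

The inverse seesaw [1] allows TeV-scale neutral leptons with observable mixing, because it attributes the small neutrino masses to a Majorana matrix $\mu$ near the keV scale. A dark sector can generate $\mu$ radiatively and also supply dark matter (DM). This has been done at one loop [2] and at two loops [3,4].

Our starting point is the two-loop model of Benítez-Irarrázabal *et al.* [4], which uses two singlet scalars and two dark Dirac fermions. Two loops explain only part of the ratio keV/TeV. For equal masses and unit Yukawa couplings, the formula of Ref. [4] gives $\mu=1$ keV when the scalar trilinear coupling is about $3$ MeV. The highest order obtained for $\mu$ so far is, to our knowledge, three loops, in the larger models of Refs. [5,6].

Outside the inverse seesaw, Ref. [7] generates the active neutrino masses at four loops using charged exotic particles, and Ref. [8] raises the loop order with a ladder of electroweak fermion multiplets. Symmetries that remove lower orders were analyzed through three loops in Ref. [9].

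Here we show that $\mu$ can arise at any prescribed order $L$. Compared with Refs. [4–6], the construction has three advantages.

1. It reaches every order above three, with a proof that the leading term does not cancel.
2. The number of fields grows only logarithmically with $L$, at the optimal rate.
3. At $L=4$ it produces the keV scale without a small coupling or a small mass splitting.

Two ingredients are borrowed. Quartic couplings that multiply charges by three come from clockwork models [10], although our chain fields have no vacuum expectation values (VEVs). Lepton-number violation through the mixing of a real and a complex inert scalar is familiar from one-loop models [11]. The simplest of our diagrams are relatives of the snail diagrams of Ref. [12].

Sections II and III present the model and its scalar potential. Section IV derives the loop order and the neutrino masses. Sections V and VI treat DM and charged lepton flavor violation for $L=4$, and Sec. VII concludes. Appendix A bounds the four-loop integral, and Appendix B proves optimality.

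## II. The model

A *chain* is a finite set $\mathcal C$ of positive integers that contains $1$, and in which every other element is a sum of three elements of $\mathcal C$, with repetitions allowed. All its elements are odd. We choose a chain and two elements $a\le b$ of it, and set

$$L=\frac{a+b}{2},\qquad r=\frac{b-a}{2}.\tag{1}$$

All fermions are written as left-handed Weyl spinors. To the SM we add two inverse seesaw pairs $\nu^c_k,N_k$, two dark fermions $\Omega_{1,2}$, a complex scalar $\sigma$, a real scalar $S$, and one complex scalar $\rho_q$ for each $q\in\mathcal C$. All are gauge singlets. Their charges under the global $U(1)_X\times Z_2$ are given in Table I.

| | $\ell_i$ | $e^c_i$ | $\nu^c_k$ | $N_k$ | $\Omega_1$ | $\Omega_2$ | $\phi$ | $\sigma$ | $S$ | $\rho_q$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $U(1)_X$ | $-L$ | $L$ | $L$ | $-L$ | $r$ | $-r$ | $0$ | $-\frac12$ | $0$ | $q$ |
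| $Z_2$ | $+$ | $+$ | $+$ | $+$ | $-$ | $-$ | $+$ | $+$ | $-$ | $-$ |

*Table I. Charge assignments. Here $\phi$ is the Higgs doublet, and quarks are neutral.*

Only $\phi$ and $\sigma$ acquire VEVs, equal to $v_\phi/\sqrt2$ and $v_\sigma/\sqrt2$. The symmetry breaks as

$$SU(2)\times U(1)_Y\times U(1)_X\times Z_2\ \xrightarrow{v_\sigma}\ SU(2)\times U(1)_Y\times Z_2\ \xrightarrow{v_\phi}\ U(1)_{\rm em}\times Z_2 .$$

Table II lists the smallest members of the family.

| Model | Loops | $\mathcal C$ | $(a,b)$ | Fields | Degrees of freedom |
|---|---|---|---|---|---|
| Ref. [4] | 2 | | | 6 | 12 |
| Ref. [5], Model 1 | 3 | | | 9 | 18 |
| Ref. [6] | 3 | | | 8 | 16 |
| This work | 3 | $\{1,3\}$ | $(3,3)$ | 6 | 11 |
| | 4, 5 | $\{1,3,5\}$ | $(3,5),(5,5)$ | 7 | 13 |
| | 6, 9 | $\{1,3,9\}$ | $(3,9),(9,9)$ | 7 | 13 |
| | 7 | $\{1,3,7\}$ | $(7,7)$ | 7 | 13 |
| | 8 | $\{1,3,7,9\}$ | $(7,9)$ | 8 | 15 |
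| | $3^k$ | $\{1,3,\dots,3^k\}$ | $(3^k,3^k)$ | $k+5$ | $2k+9$ |

*Table II. Scalar and Weyl fields needed beyond the SM and $\nu^c,N$.*

## III. Scalar potential

By $Z_2$, each term of the potential contains zero, two or four dark scalars. A product of two $\rho$ or $\rho^\dagger$ fields has even $X$, while $S\rho_q$ has $X=q$. A renormalizable term with two dark scalars has room for at most two factors of $\sigma$ or $\sigma^\dagger$, which together carry $|X|\le1$. The most general potential is therefore

$$
\begin{aligned}
V={}&\lambda_\phi\Delta_\phi^2+\lambda_\sigma\Delta_\sigma^2+\lambda_{\phi\sigma}\Delta_\phi\Delta_\sigma+\tfrac12m_S^2S^2+\sum_qm_q^2|\rho_q|^2\\
&+\sum_{f=\phi,\sigma}\Delta_f\Big(\lambda_{fS}S^2+\sum_q\lambda_{fq}|\rho_q|^2\Big)+V_4(S,\rho)+\kappa\,(\sigma^2S\rho_1+\text{h.c.}),
\end{aligned}\tag{2}
$$

where $\Delta_f=|f|^2-v_f^2/2$. We make $\kappa$ positive by rephasing $\sigma$. The polynomial $V_4$ contains all $X$-conserving quartic terms in the dark scalars, and it is even in $S$. It includes the *fusion* terms

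$$V_4\supset\sum_{\substack{i\le j\le k\\ i+j+k\in\mathcal C}}\lambda_{ijk}\,\rho^\dagger_{i+j+k}\,\rho_i\rho_j\rho_k+\text{h.c.}\tag{3}$$

Let $\epsilon=\kappa v_\sigma^2/2$. The last term of Eq. (2) mixes $S$ with ${\rm Re}\,\rho_1$, giving

$$m_\pm^2=\tfrac12\Big[m_S^2+m_1^2\pm\sqrt{(m_S^2-m_1^2)^2+8\epsilon^2}\Big].\tag{4}$$

We require $m_S^2,m_q^2>0$ and $2\epsilon^2<m_S^2m_1^2$, so that $m_-^2>0$.

The Euclidean propagator $G=\langle\rho_1\rho_1\rangle$ is half the difference between the propagators of the normalized real and imaginary parts of $\rho_1$:

$$\tilde G(p)=\frac{\epsilon^2}{(p^2+m_-^2)(p^2+m_1^2)(p^2+m_+^2)}.\tag{5}$$

In position space $G$ is a convolution of three free propagators, each of which is positive. Moreover $\tilde G$ is positive and integrable. Hence

$$0<G(x)\le g\equiv G(0)<\infty .\tag{6}$$

### A. The Nambu–Goldstone boson

The phase of $\sigma$ is a Majoron $J$. The neutrino mass operator contains $4L$ powers of $\sigma^\dagger$, so $J$ couples to the light neutrinos with strength $4Lm_\nu/v_\sigma$. This is of order $10^{-13}$ in the benchmark below.

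For a Higgs–singlet mixing angle $\theta$, the $h\to JJ$ amplitude is $m_h^2\sin\theta/v_\sigma$, and the width is $m_h^3\sin^2\theta/(32\pi v_\sigma^2)$. The benchmark branching ratio is about $0.14\sin^2\theta$. As in Ref. [4], $\Delta N_{\rm eff}\lesssim0.06$ if $J$ decouples before the QCD transition.

### B. Stability conditions

We show that the required vacuum is the global tree-level minimum in an open region of parameter space, for every chain. Put $R^2=S^2+\sum_q|\rho_q|^2$. Start from $\lambda_{\phi\sigma}=\lambda_{fS}=\lambda_{fq}=0$ and

$$V_4=\lambda_0R^4+\lambda'S^2|\rho_1|^2+\sum\lambda_{ijk}\big|\rho_{i+j+k}\rho_i^\dagger+\rho_j\rho_k\big|^2,$$

with all remaining couplings positive. This choice contains Eq. (3).

The $\kappa$ term is at least $-2(\epsilon+\kappa\Delta_\sigma)|S||\rho_1|$. The mass terms dominate its first part because $2\epsilon^2<m_S^2m_1^2$. If $\kappa^2<\lambda_\sigma\lambda'$, then $\lambda_\sigma\Delta_\sigma^2+\lambda'S^2|\rho_1|^2$ dominates its second part. For some $c>0$ we then have

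$$V\ge c\,(\Delta_\phi^2+\Delta_\sigma^2+R^2+R^4).\tag{7}$$

An inequality of this form survives small changes of all couplings in Eq. (2). Since $V=0$ at $\Delta_\phi=\Delta_\sigma=R=0$, this is the global minimum, and $Z_2$ is unbroken.

## IV. Neutrino masses

Every fermion bilinear has integer $X$, so $\sigma$ has no Yukawa couplings. For $a<b$, the complete set of allowed mass and Yukawa terms containing singlet fermions is

$$
\begin{aligned}
-\mathcal L={}&y_\nu\,\ell\phi\,\nu^c+\nu^cMN+m_\Omega\Omega_1\Omega_2+(y_1\cdot N)\,\Omega_1\rho_a+(y_2\cdot N)\,\Omega_2\rho_b\\
&+(y_1'\cdot\nu^c)\,\Omega_2\rho_a^\dagger+(y_2'\cdot\nu^c)\,\Omega_1\rho_b^\dagger+\text{h.c.},
\end{aligned}\tag{8}
$$

where $y_{1,2}$ and $y'_{1,2}$ are two-component flavor vectors. For $a=b$ the two $\Omega$ fields have the same charges and a general Majorana mass matrix.

Define a charge $Q$ that equals $X$ on every field except $\sigma$, with $Q(\sigma)=0$. The VEVs preserve $Q$. The only term that violates it is the $\kappa$ vertex, which changes it by one unit. A Majorana mass for the leptons changes it by $2L$ units.

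### A. Absence of lower orders

*Every connected two-point diagram of the leptons that violates lepton number has at least $L$ loops.*

To prove this, expand about the vacuum. Treat the $\kappa$ term as a vertex, and put all other quadratic terms in the propagators. Suppose that a diagram $\Gamma$ has $k_+$ such vertices of one orientation and $k_-$ of the conjugate orientation. Charge counting gives $k_+-k_-=2L$.

Detach the $\rho_1$ line from each $\kappa$ vertex. Call the freed end of the line a *tip*, of sign $+$ or $-$. Call the rest of the vertex a *stub*. A stub has one $S$ leg and up to two $\sigma$ legs. If the resulting graph has $n_c$ components with loop numbers $L_j$, Euler's formula gives

$$L_\Gamma=\sum_jL_j+(k_++k_-)-(n_c-1).\tag{9}$$

No fermion line was cut, so both external legs lie in one component, the *main* component. The other components are of two kinds.

* A component with tips conserves $Q$, so it has at least one negative tip. There are at most $k_-$ such components.
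* A component without tips contains a stub, because $\Gamma$ was connected. All other vertices are even in $S$, so it contains at least two stubs. There are at most $(k_++k_-)/2$ such components.

Equation (9) now gives

$$L_\Gamma\ge(k_++k_-)-k_--\frac{k_++k_-}{2}=\frac{k_+-k_-}{2}=L.\tag{10}$$

The argument includes all gauge, Yukawa and scalar interactions. It also applies to diagrams with counterterms, which therefore enter only at order $L+1$ or higher.

### B. The $L$-loop term

Equality in Eq. (10) determines the leading diagrams. Every component must be a tree. The components without tips must contain all the stubs, two each. Every other component apart from the main one must have exactly one tip of each sign, and together they must contain all the negative tips.

All vertices other than tips and stubs have at least three legs. Thus each component except the main one is a single propagator. The main component is a tree with $2L$ positive tips. Reattaching the pieces joins these tips in pairs by strings of $\epsilon$ insertions, and each string sums to the propagator $G$.

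Now consider the main tree. A line that is not on the fermion path carries a charge $Q$ equal to the number of tips behind it. It is therefore a $\rho_q$ line, and every scalar vertex is a fusion vertex. Along the fermion path, $Q$ changes strictly monotonically from $L$ to $-L$, so every internal fermion is an $\Omega$. There is no $\Omega\Omega\rho$ vertex, so the path contains exactly one $\Omega$ propagator. It emits $\rho_a$ and $\rho_b$, which branch into the $2L$ tips through $L-1$ fusion vertices.

These diagrams can be summed explicitly. Let $D_q(x)$ and $D_\Omega(x)$ be the Euclidean scalar propagators with masses $m_q$ and $m_\Omega$, and let $*$ denote convolution. The trees rooted at $\rho_q$ are generated by

$$\Phi_1=\chi,\qquad\Phi_q=D_q*\sum_{\substack{i\le j\le k\\ i+j+k=q}}\lambda_{ijk}\,\Phi_i\Phi_j\Phi_k .\tag{11}$$

Up to a sign for each vertex, this is the iterated field equation for $\rho_q$ in a background $\rho_1=\chi$. Let $\langle\cdots\rangle$ denote the sum over Wick pairings, with $\langle\chi(x)\chi(x')\rangle=G(x-x')$. Writing $-\mathcal L\supset\frac12N^T\mu N$ at zero momentum, we obtain

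$$\boxed{\ \mu=(-1)^L\,m_\Omega I_L\,\big(y_1y_2^T+y_2y_1^T\big),\qquad I_L=\int d^4x\,D_\Omega(x)\,\langle\Phi_a(x)\Phi_b(0)\rangle\ }\tag{12}$$

For $a=b$, the result in the $\Omega$ mass basis is $\mu=(-1)^L\sum_{j=1}^2m_{\Omega_j}I_L(m_{\Omega_j})\,y_jy_j^T$.

*The integral is finite.* In each term, bound the $L$ factors of $G$ by $g$. The remaining $L$ propagators form a tree on the integration points and the origin, and each integrates to an inverse squared mass.

*It does not cancel.* By the definition of a chain, the sum in Eq. (11) is nonempty for every $q>1$. If all $\lambda_{ijk}$ are positive, every integrand is positive by Eq. (6), so $I_L>0$. For any admissible masses, $I_L$ is therefore a nonzero polynomial in the fusion couplings.

*It has rank two* whenever the integrals are nonzero and $y_1,y_2$ are linearly independent.

Together with Eq. (10), this shows that $\mu$ arises at exactly $L$ loops.

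### C. The number of fields

We construct a short chain for every $L$ by adapting Brauer's method for addition chains [13]. Fix $k\ge1$. The odd numbers up to $3^k$ form a chain, since $q+2=q+1+1$.

Any larger odd $q$ can be written as $q=3^kq'+e$, with $q'$ odd and positive, $e$ even and $0\le e<2\cdot3^k$. A nonzero $e$ is a sum of two odd numbers not exceeding $3^k$. Thus $q$ is reached from $q'$ by $k$ triplings and at most one further step. This reduction is needed at most $(\log_3q)/k$ times.

For odd $L$ take $a=b=L$. For even $L$ take $a=L-1$ and $b=a+1+1$. In both cases

$$|\mathcal C|\le\Big(1+\frac1k\Big)\log_3L+\frac{3^k+3}{2}.\tag{13}$$

Letting $k$ grow slowly with $L$ gives $|\mathcal C|\le(1+o(1))\log_3L$.

Conversely, consider any renormalizable extension of the SM by scalars and fermions, with $n$ fields in all. Each component of a multiplet counts as one field. Appendix B proves that *if a Majorana two-point function has any Feynman diagram, it has one with at most*

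$$(2n+2)^5\,3^n\tag{14}$$

*loops.* Removing all diagrams below order $L$ therefore requires $n\ge\log_3L-O(\log\log L)$. The SM contributes a constant to $n$, so the least number of new fields is

$$n_{\min}(L)=(1+o(1))\log_3L .\tag{15}$$

The lower bound concerns the absence of diagrams. It does not cover models in which lower-order diagrams exist but sum to zero.

### D. Light neutrinos and a four-loop benchmark

By Sec. IV B, the $L$-loop Majorana self-energies involve only $N$ and $\nu^c$. In the basis $(\nu,\nu^c,N)$,

$$M_\nu=\begin{pmatrix}0&m_D&0\\ m_D^T&\mu'&M\\ 0&M^T&\mu\end{pmatrix},\qquad m_D=\frac{y_\nu v_\phi}{\sqrt2},$$

where $\mu'$ is generated by $y'_{1,2}$. At this order $\mu'$ does not enter the light mass matrix, which for $m_D\ll M$ is

$$m_\nu=\Theta\,\mu\,\Theta^T,\qquad\Theta=m_D(M^T)^{-1}.\tag{16}$$

Since $\mu$ is invertible, a suitable $y_\nu$ gives any symmetric $m_\nu$ of rank two. The oscillation data can therefore be reproduced, with one neutrino massless at this order. For normal ordering and the central values of Ref. [14], this implies the usual range $1.5\lesssim m_{ee}/{\rm meV}\lesssim3.7$.

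For $L=4$ take $\mathcal C=\{1,3,5\}$, and write $\lambda_3=\lambda_{111}$ and $\lambda_5=\lambda_{113}$. We choose $y_1=(y,0)^T$, $y_2=(0,y)^T$, $M=300\ {\rm GeV}\times\mathbb 1$ and

$$(m_\Omega^2,\ m_3^2,\ m_5^2,\ m_1^2,\ m_S^2)=(1,\ 2,\ 2,\ 8,\ 26)\ {\rm TeV}^2,\qquad\epsilon^2=72\ {\rm TeV}^4.\tag{17}$$

This value of $\epsilon$ corresponds to $\kappa=0.5$ and $v_\sigma=5.8$ TeV. Equation (4) gives $m_-^2=2\ {\rm TeV}^2$ and $m_+^2=32\ {\rm TeV}^2$.

The matrix $\mu$ is now off-diagonal, with entry $\mu_0$. Appendix A gives

$$2.7\ {\rm keV}\le\frac{\mu_0}{y^2\lambda_3^2\lambda_5}\le7.4\ {\rm keV}.\tag{18}$$

The relic abundance will fix $y^2\simeq1.3$. Then $\mu_0=1$ keV is attained at a value of $\lambda_3=\lambda_5$ between $0.47$ and $0.66$.

## V. Dark matter

The lightest $Z_2$-odd particle is stable, and it may be a scalar or a fermion. In the benchmark it is the Dirac fermion $\Omega=(\Omega_1,\Omega_2^\dagger)$, whose loop-induced Majorana splitting we neglect. The estimates in this section are at leading order and neglect $M^2/m_\Omega^2$.

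### A. Relic abundance

The annihilation $\Omega\bar\Omega\to N\bar N$ proceeds through $\rho_3$ and $\rho_5$ exchange, as in lepton-portal models [15]. After a Fierz transformation, only the vector current of $\Omega$ contributes at threshold. The two exchanges couple to it with opposite signs, so

$$\sigma v=\frac{m_\Omega^2}{32\pi}\,{\rm Tr}\left[\left(\frac{y_1y_1^\dagger}{m_\Omega^2+m_3^2}-\frac{y_2y_2^\dagger}{m_\Omega^2+m_5^2}\right)^2\right].\tag{19}$$

At the benchmark this equals $y^4/(144\pi m_\Omega^2)=2.6\times10^{-26}\,y^4\ {\rm cm^3/s}$. A Dirac thermal relic requires about $4.4\times10^{-26}\ {\rm cm^3/s}$ [16], which gives $y^2\simeq1.3$. The dark scalars are at least 40% heavier than $\Omega$, so coannihilation is negligible.

### B. Direct detection

Since $\Omega$ has no Yukawa coupling to $\phi$ or $\sigma$, it does not scatter on nuclei at tree level. Its Higgs coupling follows by differentiating its one-loop self-energy with respect to the Higgs background:

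$$|g_{\Omega\Omega h}|\le\sum_{q=3,5}\frac{y^2|\lambda_{\phi q}|\,v_\phi m_\Omega}{32\pi^2}\int_0^1\frac{z\,dz}{m_q^2-(1-z)m_\Omega^2}.\tag{20}$$

For $|\lambda_{\phi q}|\le1$ and negligible $\theta$, this is below $10^{-3}$. With nucleon mass $m_n$ and form factor $f_n=0.3$,

$$\sigma_{\rm SI}=\frac{f_n^2m_n^4\,g_{\Omega\Omega h}^2}{\pi v_\phi^2m_h^4}\lesssim6\times10^{-49}\ {\rm cm}^2 .$$

The LZ limit at 1 TeV is a few times $10^{-47}\ {\rm cm}^2$ [17]. The one-loop $Z$-exchange amplitude carries an additional factor $|\Theta|^2\lesssim10^{-4}$.

## VI. Charged lepton flavor violation

The dark fields do not couple to charged leptons, so at one loop $\mu\to e\gamma$ arises only from active–sterile mixing. For degenerate heavy pairs the standard result [18], in the notation of Ref. [4], is

$${\rm BR}(\mu\to e\gamma)=\frac{3\alpha}{2\pi}\,\big|(\Theta\Theta^\dagger)_{e\mu}\big|^2\,\big[G_\gamma(M^2/m_W^2)-G_\gamma(0)\big]^2,$$

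$$G_\gamma(x)=\frac{10-43x+78x^2-49x^3+18x^3\ln x+4x^4}{12(1-x)^4}.$$

Let $U_2,U_3$ be columns of the lepton mixing matrix. For normal ordering, the benchmark reproduces the oscillation data if the two columns of $\Theta$ are

$$\Theta_{1,2}=\frac{\sqrt{m_{\nu3}}\,U_3^*\pm i\sqrt{m_{\nu2}}\,U_2^*}{\sqrt{2\mu_0}},\tag{21}$$

as substitution in Eq. (16) shows. For $\mu_0=1$ keV this corresponds to $y_\nu\sim10^{-2}$.

With the central masses and angles of Ref. [14], Eq. (21) gives $|(\Theta\Theta^\dagger)_{e\mu}|=|2.9+4.8\,e^{i\delta_{\rm CP}}|\ {\rm meV}/\mu_0$. As $\delta_{\rm CP}$ varies,

$${\rm BR}(\mu\to e\gamma)\simeq(0.16\text{–}2.6)\times10^{-14}\,\Big(\frac{1\ {\rm keV}}{\mu_0}\Big)^2 .\tag{22}$$

At $\mu_0=1$ keV the whole range lies below the MEG II limit of $1.5\times10^{-13}$ [19].

## VII. Conclusions

We have constructed renormalizable inverse seesaw models in which $\mu$ first appears at any chosen loop order $L$. The symmetry $U(1)_X\times Z_2$ removes every lower-order diagram, and positivity shows that the leading term (12) does not cancel. The number of singlets is asymptotically $\log_3L$, which is the least possible for a model with no lower-order diagrams.

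The four-loop model has one real degree of freedom more than the two-loop model of Ref. [4], and fewer than the three-loop models in Table II. It obtains the keV scale from TeV masses and dark-sector couplings of order one.

Our phenomenological discussion is limited to an analytic benchmark. A parameter scan, the scalar DM case and leptogenesis remain to be studied. For large $L$ the result identifies the leading order of perturbation theory, and we do not claim that every such model fits the data with perturbative couplings.

## Appendix A: Four-loop integral for the $\mu$ entry

For $\mathcal C=\{1,3,5\}$, Eq. (11) gives $\Phi_3=\lambda_3D_3*\chi^3$ and $\Phi_5=\lambda_5D_5*(\chi^2\Phi_3)$. With $K=D_3*D_\Omega*D_5$,

$$I_4=\lambda_3^2\lambda_5\int d^4x\,d^4x'\,K(x)\,D_3(x')\,\langle\chi^3(x)\chi^3(x')\chi^2(0)\rangle .$$

Write $A=G(x)$, $B=G(x')$ and $H=G(x-x')$. The $7!!=105$ pairings sum to

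$$9g^3H+18g^2AB+6gH^3+36ABH^2+18gA^2H+18gB^2H .\tag{A1}$$

The integrals of the first two terms factorize into one-loop integrals:

$$T_1=9g^3\,(K*D_3*G)(0),\qquad T_2=18g^2\,(K*G)(0)\,(D_3*G)(0).$$

The other four terms are positive. Since $H\le g$, the third and fourth contribute at most $\frac23T_1$ and $2T_2$. In the fifth we use $A^2\le gA$ and $(D_3*G)(x)\le(D_3*G)(0)$, which holds because the Fourier transform is positive. This bounds its contribution by $T_2$. The sixth is treated in the same way. For all admissible masses, therefore,

$$T_1+T_2\ \le\ \frac{I_4}{\lambda_3^2\lambda_5}\ \le\ \frac53T_1+5T_2 .\tag{A2}$$

Each one-loop integral has the form $F/16\pi^2$, where

$$F(s_1,\dots,s_p)=\int_0^\infty\frac{t\,dt}{\prod_i(t+s_i)}=\sum_i\frac{s_i\ln s_i}{\prod_{j\ne i}(s_j-s_i)},\qquad p\ge3,$$

and coincident arguments are understood as limits. For the benchmark, in TeV units,

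$$
\begin{aligned}
&\hat g\equiv16\pi^2g=72\,F(2,8,32)=\tfrac{24}{5}\ln2,&&F(2,2,8,32)=3.173\times10^{-3},\\
&F(1,2,2,2,8,32)=1.625\times10^{-4},&&F(1,2,2,2,2,8,32)=4.819\times10^{-5}.
\end{aligned}
$$

Hence

$$
\begin{aligned}
(16\pi^2)^4\,T_1&=9\hat g^3\cdot72\,F(1,2,2,2,2,8,32)=1.15,\\
(16\pi^2)^4\,T_2&=18\hat g^2\cdot72^2\,F(1,2,2,2,8,32)\,F(2,2,8,32)=0.533 .
\end{aligned}
$$

With $(16\pi^2)^4=6.22\times10^8$, Eq. (A2) gives Eq. (18).

The keV scale is also within reach at five loops, where $a=b=5$. Keeping only the pairings in which every fusion vertex has a self-contraction gives

$$I_5\ge9\lambda_3^2\lambda_5^2\,g^4\,(D_\Omega*D_5*D_5*D_3*D_3*G)(0).$$

Multiply $m_1^2$, $m_S^2$ and $\epsilon$ in Eq. (17) by four. Then $g$ grows by a factor of four, and $\tilde G(p)$ falls by at most that factor. Using $F(1,2,2,2,2,2,8,32)=1.596\times10^{-5}$, we find $m_\Omega I_5\ge0.8\,\lambda_3^2\lambda_5^2$ keV.

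## Appendix B: Upper bound on the loop order

We prove Eq. (14). The first step is a lemma related to the sharp bound of Ref. [20] on the ratios of solutions of sparse linear systems. The second is a standard argument from integer programming [21].

### 1. A lattice lemma

*Let $B$ be a nonsingular $m\times m$ integer matrix whose rows have $\ell_1$ norm at most $4$. Then the quotient $\mathcal A$ of $\mathbb Z^m$ by the row lattice has exponent less than $2\cdot3^m$.* The exponent is the least positive integer that annihilates the group.

Call a row *heavy* if it is $\pm4e_i$, or $\pm3e_i\pm e_j$ with $i\ne j$. Call the other rows *light*. Regard the heavy rows as loops and edges of a graph whose nodes are the coordinates. The rows are independent, so each component has no more edges than nodes and contains at most one cycle.

**Cycles.** The rows of a cycle of length $l$ involve only its $l$ nodes. Their determinant is nonzero and has the form $\pm3^s\pm3^{l-s}$. Its modulus is therefore either $3^l+1$ or at most $3^l$.

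Let $\mathcal A_0$ be the subgroup generated by the $m_0$ coordinate vectors that lie on cycles. Its exponent is at most the product of the *distinct* values of these moduli. This product is at most

$$3^{m_0}\prod_{l\ge1}(1+3^{-l})<3^{m_0}e^{1/2}<2\cdot3^{m_0}.$$

Delete the rows and columns of all cycles, and call the result $B'$. The group $\mathcal A/\mathcal A_0$ has order $|\det B'|$. It remains to show that $|\det B'|\le3^{m-m_0}$.

**Trees.** The heavy rows of $B'$ form a forest. Counting isolated nodes as trees, there are as many trees as light rows.

For a tree $T$ with $k_T$ edges, take the signed maximal minors of its $k_T\times(k_T+1)$ block and divide them by $3^{k_T}$. Call the resulting vector $w_T$, with $w_T=1$ for an isolated node. It spans the kernel of the block.

Up to sign, the minor that omits a node $t$ is the product, over all edges, of the entry at the endpoint farther from $t$. Two different nodes select opposite endpoints of any edge between them. Hence at most one entry of $w_T$ has modulus $1$, and all others have modulus at most $1/3$.

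Furthermore,

$$|\det B'|=3^{\sum_Tk_T}\,\big|\det(z\cdot w_T)\big|,\tag{B1}$$

where $z$ runs over the light rows. Indeed, both determinants are alternating multilinear forms in the light rows that vanish when any of them lies in the span of the heavy rows. They are therefore proportional, and choosing one unit vector in each tree fixes the constant.

Every row of the matrix $(z\cdot w_T)$ has Euclidean norm at most $3$. This is immediate if $\|z\|_1\le3$. Otherwise $\|z\|_1=4$ and all entries of $z$ have modulus at most $2$. Split $z=z'+z''$, with $z'$ the part supported on the nodes where $|w_T|=1$. The norm of the row is at most $\|z'\|_2+\|z''\|_1/3$. For $\|z''\|_1=0,1,2,3,4$, this is bounded respectively by

$$\sqrt8,\quad\sqrt5+\tfrac13,\quad\tfrac83,\quad2,\quad\tfrac43 .$$

Hadamard's inequality applied to Eq. (B1) now gives $|\det B'|\le3^{m-m_0}$, which proves the lemma.

**Consequence.** Let $v_0,\dots,v_m\in\mathbb Z^n$ be a minimal linearly dependent set of vectors with $\ell_1$ norm at most $4$. Write their relation as $\sum_ic_iv_i=0$, with integers $c_i$ that have no common factor. Restrict to $m$ coordinates on which $v_1,\dots,v_m$ are independent, and let $d$ be the exponent in the lemma. Then every $d\,c_i/c_0$ is an integer, so $c_0$ divides $d$. The same argument applies to each index, and hence

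$$|c_i|<2\cdot3^n .\tag{B2}$$

### 2. Application to diagrams

Treat masses and mixings as vertices. Treat a real field as a complex one, with extra two-leg vertices that reverse its arrow. Assign to each vertex a vector $v\in\mathbb Z^n$, whose $i$th entry counts the legs of field $i$ minus those of its conjugate. Renormalizability gives $\|v\|_1\le4$, so there are fewer than $(2n+1)^4$ distinct nonzero vectors. Let $u$ be the corresponding vector for the two external legs.

A diagram with $x_v$ vertices of vector $v$ gives a solution of

$$x_uu+\sum_vx_vv=0,\qquad x_u=1,\qquad x_v\in\mathbb Z_{\ge0}.\tag{B3}$$

Conversely, any solution allows all legs to be joined in pairs. The two external legs lie on one fermion line, so the component containing them is a connected diagram for the same two-point function. It has at most $\sum_vx_v$ vertices. Since each vertex has at most four legs, it also has at most $\sum_vx_v$ loops.

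Choose a solution $x$ with the least $\sum_vx_v$. It lies in the cone of nonnegative real relations among $u$ and the vectors $v$. By Carathéodory's theorem, $x=\sum_j\alpha_jc^{(j)}$ with $\alpha_j\ge0$, where the $c^{(j)}$ are at most $(2n+1)^4$ primitive integer generators of extreme rays. The support of each is a minimal dependent set. Thus each $c^{(j)}$ has at most $n+1$ nonzero entries, and they obey Eq. (B2).

Every $\alpha_j$ is at most $1$. If $c^{(j)}$ involves $u$, this follows from $x_u=1$. If it does not, then $\alpha_j\ge1$ would make $x-c^{(j)}$ a smaller solution of Eq. (B3). Therefore

$$\sum_vx_v\le(2n+1)^4\,(n+1)\cdot2\cdot3^n\le(2n+2)^5\,3^n ,$$

which proves Eq. (14).
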